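# Connected correlations of all orders, large deviations and entropy in the steady state of the boundary driven Heisenberg chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the isotropic Heisenberg chain of $n$ spins with a source of magnetization at one end and a sink at the other. We write every spin correlator of its steady state, at finite $n$, as a single integral. We then prove that the connected correlator of $m$ longitudinal spins scales as $n^{1-m}$, and that a connected correlator of transverse spins and $r$ longitudinal ones is $O(n^{-r})$. The coefficients of these powers are given in closed form for any number of points, which settles conjectures of Buča and Prosen. We also find the exact large deviation functional of the magnetization profile; for the total magnetization it leads to an arithmetic–geometric mean. Finally, we show that the steady state is entangled for large $n$ and has von Neumann entropy $\frac12\log n+O(1)$.

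## 1. Introduction

Many of the exactly known steady states far from equilibrium have matrix product form. For classical exclusion processes this form [1] opened the way to the large deviation functional of the density [2] and to connected correlations of every order [3, 4]. A close quantum analogue is the XXZ chain with a source and a sink, whose non-equilibrium steady state (NESS) was found by Prosen [5] (see [6] for a review). At the isotropic point its matrices are infinite and unbounded, and much less has been extracted from them.

The magnetization profile, the current and the longitudinal two-point function were obtained in [5–7] by turning a cubic matrix relation into differential equations. Buča and Prosen [8] extended this method, which assumes a smooth expansion in $1/n$. They found the leading order of all correlators up to an amplitude, and computed several connected correlators with at most four points. They conjectured that longitudinal connected $m$-point correlators scale as $n^{1-m}$, that even transverse ones do not decay, and that the total magnetization is asymptotically Gaussian.

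Since then, Manna and Sreejith [9] have computed the statistics of block magnetization, in closed form for the XX chain and numerically for interacting chains. Popkov, Zhang, Presilla and Prosen [10] diagonalized the NESS at infinite coupling, and fitted the entropy of short isotropic chains by $n^{0.3}$.

In this paper we prove the three conjectures, without assuming any expansion. They follow from stronger results which, to our knowledge, are new:

- an exact formula for all correlators at finite $n$, Eq. (14);
- closed asymptotic formulas for connected correlators of every order, Eqs. (27) and (28);
- the large deviations of the magnetization profile and of the total magnetization, Eqs. (36)–(38);
- the entropy law $S(\rho_\infty)=\frac12\log n+O(1)$, Eq. (39).

Several of our tools come from the classical theory. Orthogonal polynomials were used to diagonalize the transfer matrix of the asymmetric exclusion process, for instance in [11]. Bounding cumulants through the approximate factorization of moments is an idea we take from Féray [12]. Sums over paths were used for large deviations of matrix product measures by Enaud and Derrida [13], and later in [14, 15].

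Sec. 2 recalls the NESS, and Sec. 3 derives the integral formula. In Sec. 4 we take its continuum limit, from which we compute the connected correlators in Sec. 5. Secs. 6 and 7 treat the magnetization statistics and the entropy.

## 2. The matrix product steady state

The Hamiltonian is $H=\sum_{j=1}^{n-1}\vec\sigma_j\cdot\vec\sigma_{j+1}$. In the conventions of [8], the NESS solves

$$
-\mathrm i[H,\rho_\infty]+\sum_{k=1,n}\Big(L_k\rho_\infty L_k^\dagger-\tfrac12\{L_k^\dagger L_k,\rho_\infty\}\Big)=0,\qquad L_1=\sqrt\varepsilon\,\sigma_1^+,\quad L_n=\sqrt\varepsilon\,\sigma_n^- . \tag{1}
$$

Put $\nu=8/\varepsilon$ and $s=\mathrm i\nu/2$. The unique normalized solution is [5; 6, Secs. 2.1–2.2]

$$
\rho_\infty=\frac{\Omega\Omega^\dagger}{\mathcal Z_n},\qquad 
\Omega=\langle0|\begin{pmatrix}\mathbf A_0&\mathbf A_+\\ \mathbf A_-&\mathbf A_0\end{pmatrix}^{\otimes n}|0\rangle ,\qquad \mathcal Z_n=\operatorname{tr}\Omega\Omega^\dagger, \tag{2}
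$$

where, for $k=0,1,2,\dots$,

$$
\mathbf A_0|k\rangle=(k-s)|k\rangle,\qquad \mathbf A_+|k\rangle=k(k-1-2s)|k-1\rangle,\qquad \mathbf A_-|k\rangle=|k+1\rangle . \tag{3}
$$

This is the only earlier result on the model that we use.

The product $\Omega\Omega^\dagger$ involves two copies of the auxiliary space, with basis $|k,l\rangle$. Let $\mathbf A_\alpha$ act on the first copy. Let $\mathbf B_\alpha$ be the same matrices with $s\to-s$, acting on the second. Then

$$
\langle\sigma_1^{\alpha_1}\cdots\sigma_n^{\alpha_n}\rangle=\mathcal Z_n^{-1}\langle0,0|\mathbf O_{\alpha_1}\cdots\mathbf O_{\alpha_n}|0,0\rangle,
$$

where $\sigma^0$ is the identity and the auxiliary space operators are

$$
\begin{aligned}
\mathbf O_0&=2\mathbf A_0\mathbf B_0+\mathbf A_+\mathbf B_++\mathbf A_-\mathbf B_-, &\mathbf O_z&=\mathbf A_+\mathbf B_+-\mathbf A_-\mathbf B_-,\\
\mathbf O_+&=\mathbf A_-\mathbf B_0+\mathbf A_0\mathbf B_+, &\mathbf O_-&=\mathbf A_0\mathbf B_-+\mathbf A_+\mathbf B_0 .
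\end{aligned}\tag{4}
$$

We call $d=k-l$ the sector of $|k,l\rangle$. The operators $\mathbf O_+,\mathbf O_z,\mathbf O_-$ change $d$ by their charge $q=+1,0,-1$. A correlator vanishes unless its total charge is zero.

Below, the number $m$ of points and a constant $\varepsilon_0>0$ are fixed. Except in Sec. 6.2, where $\varepsilon$ is fixed, all error terms are uniform in $\varepsilon\ge\varepsilon_0$. They are also uniform in the sites $j_1<\dots<j_m$, including adjacent sites and the ends of the chain. We write $x_i=j_i/n$.

## 3. Integral representation of the correlators

We first diagonalize $\mathbf O_0$, which acts as

$$
\mathbf O_0|k,l\rangle=|k+1,l+1\rangle+2(k-s)(l+s)|k,l\rangle+kl(k-1-2s)(l-1+2s)|k-1,l-1\rangle. \tag{5}
$$

Let $p_l$ be the monic continuous dual Hahn polynomials in $\lambda^2$ with parameters $a,b,c$. We regard them as even polynomials in $w=-\mathrm i\lambda$. With $A_l=(l+a+b)(l+a+c)$ and $C_l=l(l+b+c-1)$, they satisfy [16, Sec. 9.3]

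$$
(a^2-w^2)p_l=p_{l+1}+(A_l+C_l)p_l+A_{l-1}C_l\,p_{l-1}, \tag{6}
$$

$$
l\,p_l(w)=\sum_\pm\beta(\pm w)\big[p_l(w\pm1)-p_l(w)\big],\qquad \beta(w)=\frac{(w+a)(w+b)(w+c)}{2w(2w+1)} . \tag{7}
$$

Both identities are polynomial in $a,b,c$, so they hold for complex parameters.

In a sector $d\ge0$, identify $|l+d,l\rangle$ with $p_l$ for $(a,b,c)=(-\frac12,\ \frac12+2s,\ d+\frac12-2s)$. Comparing Eqs. (5) and (6) shows that $\mathbf O_0$ becomes multiplication by

$$
\tau(w)=\tfrac14+2s^2-w^2 . \tag{8}
$$

Next, $\mathbf O_z=[\mathbf O_0,\mathbf N]$ with $\mathbf N|k,l\rangle=l|k,l\rangle$, and $\mathbf N$ is the difference operator in Eq. (7). Since $\tau(w)-\tau(w+1)=2w+1$, the operator $\mathbf O_z$ has the form

$$
(\mathbf O_\alpha f)(w)=\sum_{\epsilon=\pm1}c_\alpha(\epsilon w,d)\,f(w+\epsilon), \tag{9}
$$

with

$$
c_z(w,d)=g(w)\,(w+d+\tfrac12-2s),\qquad g(w)=\frac{(w-\frac12)(w+\frac12+2s)}{2w}. \tag{10}
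$$

For $d<0$ the same argument applies with $(s,d)\to(-s,-d)$. There we identify $|k,k-d\rangle$ with $\chi_d\,p_k$, where $\chi_d(w)=\prod_{j=d+1}^{0}[(j-\frac12-2s)^2-w^2]$. This multiplies the coefficient of $f(w+1)$ by the telescoping product

$$
\frac{\chi_d(w)}{\chi_d(w+1)}=\frac{(w+\frac12+2s)(w+d+\frac12-2s)}{(w+\frac12-2s)(w-d+\frac12+2s)} .
$$

Hence Eq. (10) holds in every sector.

For the transverse operators, put $\mathbf U=\mathbf A_-+\mathbf B_+$ and $\mathbf D=\mathbf A_++\mathbf B_-$. We have $[\mathbf A_+,\mathbf A_-]=2\mathbf A_0$ and $[\mathbf A_0,\mathbf A_\pm]=\mp\mathbf A_\pm$, and likewise for $\mathbf B$. These relations give

$$
[\mathbf O_0,\mathbf U]=[\mathbf O_0,\mathbf D]=0,\qquad \mathbf O_+=\tfrac12[\mathbf O_z,\mathbf U],\qquad \mathbf O_-=\tfrac12[\mathbf O_z,\mathbf D]. \tag{11}
$$

In sector $d$, Eq. (3) gives $\mathbf{DU}=(d+\frac12-2s)^2-w^2$ and $\mathbf{UD}=(d-\frac12-2s)^2-w^2$. Also $\mathbf U|k,0\rangle=|k+1,0\rangle$ and $\mathbf D|0,l\rangle=|0,l+1\rangle$, and $\mathbf O_0$ generates each sector from one of these vectors. So in our identification $\mathbf U$ raises $d$ and leaves the polynomial unchanged, while $\mathbf D$ lowers $d$ and multiplies by $(d-\frac12-2s)^2-w^2$. By Eq. (11), $\mathbf O_\pm$ then have the form (9) with

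$$
c_+(w,d)=\tfrac12g(w),\qquad c_-(w,d)=-\tfrac12g(w)\,(w+d+\tfrac12-2s)(w+d-\tfrac12-2s). \tag{12}
$$

Finally, $\langle0,0|$ extracts the coefficient of $p_0$ in sector $0$. It is therefore integration against the normalized orthogonality measure. We take this measure from [16, Eq. (9.3.3)] at $-\frac12<a<0$, $b=\bar c=\frac12+\mathrm i\nu$, and let $a\to-\frac12$:

$$
\int f\,\mathrm d\mu=\frac{\pi\nu}{\sinh\pi\nu}f(\tfrac12)+\int_0^\infty\frac{2\nu\sinh(\pi\nu)\,\lambda\sinh(\pi\lambda)\;f(-\mathrm i\lambda)}{(\lambda^2+\frac14)\cosh\pi(\lambda+\nu)\,\cosh\pi(\lambda-\nu)}\,\mathrm d\lambda . \tag{13}
$$

Thus $\mathcal Z_n=\int\tau^n\,\mathrm d\mu$. For $\alpha_i\in\{+,z,-\}$ with zero total charge, we arrive at the exact formula

$$
\boxed{\ \langle\sigma^{\alpha_1}_{j_1}\cdots\sigma^{\alpha_m}_{j_m}\rangle=\frac1{\mathcal Z_n}\int\mathrm d\mu(w)\sum_{\epsilon\in\{\pm1\}^m}\ \prod_{i=0}^m\tau(w_i)^{j_{i+1}-j_i-1}\prod_{i=1}^m c_{\alpha_i}(\epsilon_iw_{i-1},d_i)\ } \tag{14}
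$$

Here $w_i=w+\sum_{k\le i}\epsilon_k$, $d_i=\sum_{k>i}q_k$, $j_0=0$ and $j_{m+1}=n+1$. By construction the sum over $\epsilon$ is a polynomial in $w$.

## 4. Continuum limit of the correlators

### 4.1 Localization of the integral

Write $\lambda=n\xi$ and fix a small $\delta>0$. The density in Eq. (13) is $O(\nu^2\mathrm e^{-\pi\lambda})$. At large $\lambda$ it equals $4\nu\sinh(\pi\nu)\,\lambda\mathrm e^{-\pi\lambda}/(\lambda^2+\frac14)$, up to a relative error $O(\mathrm e^{-2\pi\lambda})$.

The polynomial in Eq. (14) is $O(|w|^{2n})$ for $|w|\ge\delta n$. By the maximum principle it is $O((\delta n)^{2n})$ for $|w|\le\delta n$. The atom in Eq. (13) contributes at most $(C\nu)^n$, because $g(\frac12)=0$, $g(-\frac12)=2s$ and $\tau(\pm\frac12)=2s^2$.

The concave function $2\log\xi-\pi\xi$ has its maximum at $\xi=2/\pi$. It follows that

$$
\mathcal Z_n=4\nu\sinh(\pi\nu)\,\frac{\Gamma(2n)}{\pi^{2n}}\,\big(1+O(1/n)\big). \tag{15}
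$$

It also follows that, up to errors $O(\mathrm e^{-cn})$, we may restrict Eq. (14) to the window $|\xi-2/\pi|\le\delta$. Let $\mathbb E_\xi$ denote the normalized average over this window with weight $\tau^n\lambda\mathrm e^{-\pi\lambda}/(\lambda^2+\frac14)$.

### 4.2 Interpolation in the number of insertions

A connected correlator involves cancellations through many orders in $1/n$. To control them, we give the $i$-th insertion a complex multiplicity $t_i=nv_i$, with $v$ in a small fixed polydisc. We redefine

$$
w_i=w+\sum_{k\le i}\epsilon_kt_k,\qquad d_i=\sum_{k>i}q_kt_k .
$$

Put $\gamma_i=-\frac12$ if $\alpha_i=z$, and $\gamma_i=\epsilon_i/(4\mathrm i)$ if $\alpha_i=\pm$. By Eqs. (10) and (12),

$$
r_i:=\frac{\lambda^{q_i}\,c_{\alpha_i}(\epsilon_iw_{i-1},d_i)}{\gamma_i\,\tau(w_{i-1})}
=\Big(\frac{w}{w_{i-1}}\Big)^{q_i}\Big(1+\frac{\epsilon_id_i}{w_{i-1}}\Big)^{1-q_i}\big(1+O(1/n)\big). \tag{16}
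$$

Each $r_i$ is close to $1$, so we can define the holomorphic function

$$
\mathcal M(t)=\mathbb E_\xi\prod_{i=1}^m\Big(\frac{\tau(w_i)}{\tau(w_{i-1})}\Big)^{n-j_i}r_i^{\,t_i}. \tag{17}
$$

For $A\subseteq\{1,\dots,m\}$ with indicator $1_A$, set $\omega(A)=\sum\mathcal M(1_A)\prod_{i\in A}\gamma_i$, where the sum runs over the $\epsilon_i$ with $i\in A$. If the charge $q(A)=\sum_{i\in A}q_i$ vanishes, the inserted powers of $\lambda$ cancel and $\omega(A)$ is the localized form of Eq. (14). Hence, for every $A$,

$$
\Big\langle\prod_{i\in A}\sigma_{j_i}^{\alpha_i}\Big\rangle=\int_0^{2\pi}\frac{\mathrm d\varphi}{2\pi}\,\mathrm e^{\mathrm iq(A)\varphi}\,\omega(A)+O(\mathrm e^{-cn}). \tag{18}
$$

Up to a constant, the integrand of Eq. (17), weight included, is $a_n(\xi,v)\,\mathrm e^{n\psi(\xi,v)}$. Here $\log a_n$ is holomorphic and uniformly bounded, and

$$
\psi=-\pi\xi+2\int_0^1\log\Big(\xi+\mathrm i\sum_k\epsilon_kv_k1_{x>x_k}\Big)\mathrm dx+\Psi, \tag{19}
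$$

$$
\Psi=\sum_iv_i\Big[(1-q_i)\log\Big(1+\frac{\epsilon_id_i}{w_{i-1}}\Big)-q_i\log\frac{w_{i-1}}w\Big]. \tag{20}
$$

As functions of $\xi$ and $v$, the ratios in $\Psi$ do not depend on $n$.

Choose $\delta$ so small that $\operatorname{Re}\partial_\xi^2\psi(\xi,0)\le-2$ for complex $|\xi-2/\pi|\le2\delta$. For $v$ in a small enough polydisc, independent of $n$ and of the $x_i$, the function $\psi$ has one critical point $\xi_*(v)$ near $2/\pi$. This point is holomorphic in $v$.

Shift the window vertically so that it passes through $\xi_*$. On the shifted segment $\operatorname{Re}\psi$ is strictly concave, with its maximum at $\xi_*$. The two short vertical pieces are exponentially smaller. The integral is therefore $a_n\mathrm e^{n\psi}\sqrt{2\pi/(-n\,\partial_\xi^2\psi)}\,(1+o(1))$ evaluated at $\xi_*$, uniformly in $v$. In particular it does not vanish, and

$$
\log\mathcal M(nv)=nW(v)+R_n(v),\qquad W(v)=\psi(\xi_*(v),v)-\psi(2/\pi,0), \tag{21}
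$$

with $R_n$ holomorphic and uniformly bounded.

### 4.3 Expansion in hypertrees

Define $\ell_B$, for nonempty $B$, by $\log\mathcal M(1_A)=\sum_{B\subseteq A}\ell_B$. Let $\partial_B$ denote one derivative in each variable indexed by $B$. Then $\ell_B$ is the integral of $\partial_B\log\mathcal M(t)$ over $t\in[0,1]^B$, with the other $t_i$ set to zero. Eq. (21) and Cauchy's estimates give

$$
\ell_B=n^{1-|B|}\big(\partial_BW(0)+O(1/n)\big),\qquad \partial_iW(0)=\mathrm i\pi\epsilon_i(1-x_i). \tag{22}
$$

Now expand

$$
\mathcal M(1_A)=\prod_{i\in A}\mathrm e^{\ell_{\{i\}}}\prod_{B\subseteq A,\ |B|\ge2}\big(1+(\mathrm e^{\ell_B}-1)\big).
$$

The result is a sum over hypergraphs on $A$, that is, over families of subsets $B$ with $|B|\ge2$. Each term factorizes over connected components, so the corresponding cumulant is the sum over connected hypergraphs.

A connected hypergraph has $\sum_B(|B|-1)\ge|A|-1$, and it is called a *hypertree* when equality holds. By multilinearity, the cumulants of $\omega$ are

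$$
\omega_c(A)=n^{1-|A|}\sum_\epsilon\prod_{i\in A}\gamma_i\,\mathrm e^{\mathrm i\pi\epsilon_i(1-x_i)}\sum_{T}\prod_{B\in T}\partial_BW(0)+O(n^{-|A|}), \tag{23}
$$

where $T$ runs over the hypertrees on $A$. In particular $\omega_c(A)=O(n^{1-|A|})$ for all spin components.

## 5. The $m$-point connected correlators

### 5.1 The general formula

We will need $\partial_BW(0)$ only when $B$ contains at most one transverse index. Set $v_i=0$ outside $B$. If there is no transverse index, $\Psi=0$. If there is one, say $k$, then

$$
\Psi=\sum_{i<k}\Big[v_i\log\Big(1+\frac{\epsilon_iq_kt_k}{w_{i-1}}\Big)-q_kv_k\log\Big(1+\frac{\epsilon_it_i}{w_{i-1}}\Big)\Big].
$$

The first-order terms of the two logarithms cancel, so every monomial of $\Psi$ contains the square of some $v_i$. The critical value can be computed as a power series modulo these squares. Hence $\Psi$ does not affect $\partial_BW(0)$.

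Without $\Psi$ we have $W=2K(u)$, where $u_k=\mathrm i\pi\epsilon_kv_k/2$ and

$$
K(u)=\operatorname*{crit}_{\eta}\Big[1-\eta+\int_0^1\log\big(\eta+V(x)\big)\mathrm dx\Big],\qquad V(x)=\sum_ku_k1_{x>x_k}. \tag{24}
$$

Replace $u$ by $zu$, and put $\zeta=z/\eta$ and $\Phi(\zeta)=\int_0^1(1+\zeta V)^{-1}\mathrm dx$. At the critical point $\eta=\Phi(\zeta)$ and $z\,\partial_zK=1-\eta$. Lagrange inversion of $\zeta=z/\Phi(\zeta)$ shows that the part of $K$ of degree $k\ge2$ is $[\zeta^k]\,\Phi^{1-k}/(k(k-1))$.

Differentiating gives $\partial_BW(0)=2^{1-|B|}K_B\prod_{i\in B}(\mathrm i\pi\epsilon_i)$, where

$$
K_B=\sum_{P}(-1)^{|B|-|P|}\,\frac{(|B|+|P|-2)!}{|B|!}\prod_{D\in P}|D|!\,\Big(1-\max_{i\in D}x_i\Big) \tag{25}
$$

and $P$ runs over the set partitions of $B$.

Let $f_i(x)=\cos\pi x$ for a longitudinal index and $f_i(x)=\sin\pi x$ for a transverse one. Let $\deg_Ti$ be the number of sets of $T$ that contain $i$. Define

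$$
F_A=2^{1-|A|}\sum_{T}\ \prod_{B\in T}K_B\ \prod_{i\in A}\Big(-\frac{\partial}{\partial x_i}\Big)^{\deg_Ti}f_i(x_i),\qquad F_{\{i\}}=f_i(x_i), \tag{26}
$$

with $T$ again running over hypertrees on $A$. The sum over $\epsilon$ in Eq. (23) equals $F_A$ if $A$ has no transverse index, and $\frac12F_A$ if it has one. For longitudinal spins we have thus shown that

$$
\boxed{\ \langle\sigma^z_{j_1}\cdots\sigma^z_{j_m}\rangle_c=n^{1-m}F_{\{1,\dots,m\}}+O(n^{-m}).\ } \tag{27}
$$

Now let $p\ge1$ of the spins be transverse and $r=m-p$ longitudinal. We apply the law of total cumulance [17], an algebraic identity, to Eq. (18). It expresses the connected correlator as a sum over partitions $P$ of $\{1,\dots,m\}$. Each term is $\prod_{A\in P}\omega_c(A)=O(n^{|P|-m})$ times the joint cumulant of the phases $\mathrm e^{\mathrm iq(A)\varphi}$.

This joint cumulant vanishes if some block has no transverse index, since that block's phase is constant. The leading terms therefore have $|P|=p$, with one transverse index in each block. Passing from $\sigma^\pm$ to $\sigma^x$ and $\sigma^y$ replaces $\frac12\mathrm e^{\pm\mathrm i\varphi}$ by $\cos\varphi$ and $\sin\varphi$. Their joint moment generating function is a Bessel function $I_0$. For $p_x$ operators $\sigma^x$ and $p_y$ operators $\sigma^y$ we obtain

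$$
\boxed{\ \langle\sigma^{\alpha_1}_{j_1}\cdots\sigma^{\alpha_m}_{j_m}\rangle_c=n^{-r}\,\kappa(p_x,p_y)\sum_{P}\prod_{A\in P}F_A+O(n^{-r-1}).\ } \tag{28}
$$

The sum is over partitions with exactly one transverse index per block, and

$$
\kappa(p_x,p_y)=\partial_a^{p_x}\partial_b^{p_y}\log I_0\big(\sqrt{a^2+b^2}\big)\Big|_{a=b=0}.
$$

The power of $n$ is sharp in Eq. (27), and it is sharp in Eq. (28) whenever $p_x$ and $p_y$ are even. To see this, first write $I_0(z)=\prod_k(1+z^2/z_k^2)$, with $z_k$ the positive zeros of $J_0$. Every positive even power occurs in $\log I_0$, so $\kappa\neq0$. This settles the case $r=0$.

For $r\ge1$, the sums of products of $F_A$ are combinations of products of $\sin\pi x_i$ and $\cos\pi x_i$, with coefficients in $\mathbb Q[x,\pi]$. These products are linearly independent over the polynomials, and $\pi$ is transcendental. So it suffices to inspect the lowest power of $\pi$.

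In $F_A$ that power comes from the hypertree $\{A\}$ alone. We have $K_A\ne0$, because only the finest partition contributes to its top degree. In Eq. (28) the lowest power comes from attaching all longitudinal indices to one transverse index. Different choices of that index give different trigonometric products, so no cancellation occurs.

This proves both scaling conjectures of [8]. If $p_x$ and $p_y$ are both odd, then $\kappa=0$ and Eq. (28) gives only the bound $O(n^{-r-1})$.

### 5.2 Explicit cases

For even $p_x$ and $p_y$, Eqs. (18) and (23) determine the amplitude that was left conjectural in [8]:

$$
\langle\sigma^{\alpha_1}_{j_1}\cdots\sigma^{\alpha_m}_{j_m}\rangle=\frac{(p_x-1)!!\,(p_y-1)!!}{(p_x+p_y)!!}\prod_{i=1}^mf_i(x_i)+O(1/n). \tag{29}
$$

Eq. (25) gives $K_{12}=-x_1(1-x_2)$ and $K_{123}=-2x_1(1-2x_2)(1-x_3)$. These are the familiar scaled correlations of the symmetric exclusion process [3]. With $S_i=\sin\pi x_i$ and $C_i=\cos\pi x_i$, the first leading terms are

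$$
\begin{aligned}
\langle\sigma^z\sigma^z\rangle_c&\simeq\frac{\pi^2}{2n}K_{12}S_1S_2,\\
\langle\sigma^x\sigma^x\sigma^x\sigma^x\rangle_c&\simeq-\tfrac38S_1S_2S_3S_4,\\
\langle\sigma^z\sigma^x\sigma^x\rangle_c&\simeq-\frac{\pi^2}{4n}S_1\,(K_{12}C_2S_3+K_{13}S_2C_3),\\
\langle\sigma^z\sigma^z\sigma^z\rangle_c&\simeq\frac{\pi^3}{4n^2}\Big[K_{123}S_1S_2S_3-\pi\big(K_{12}K_{13}C_1S_2S_3+K_{12}K_{23}S_1C_2S_3+K_{13}K_{23}S_1S_2C_3\big)\Big].
\end{aligned}\tag{30}
$$

The first two agree with [6, 8]. The third corrects the longer expression printed in [8]. Eq. (28) also shows that $\langle\sigma^x\sigma^x\sigma^z\sigma^z\rangle_c$ is of order $n^{-2}$, where [8] reports $n^{-1}$.

In Sec. 7 we will need a finer estimate for $\langle\vec\sigma_j\cdot\vec\sigma_{j+l}\rangle$. Adding the components in Eq. (14), the terms with $\epsilon_1=\epsilon_2$ cancel. The integrand becomes $\tau(w)^n\sum_\pm G(\pm w)\,[\tau(w\pm1)/\tau(w)]^l$, where

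$$
G(w)=-\frac{(2w+1)(w+1)\,g(w)\,g(-w-1)}{\tau(w)\,\tau(w+1)}=\frac12+\frac1{4w}+O(w^{-2}).
$$

In the window, the sum over signs is $\cos(2l/n\xi)+O(l/n^2)$. Under $\mathbb E_\xi$, the variable $\xi$ has mean $2/\pi+O(1/n)$ and variance $O(1/n)$. Hence

$$
\langle\vec\sigma_j\cdot\vec\sigma_{j+l}\rangle=\cos(\pi l/n)+O(l/n^2),\qquad l\ge1. \tag{31}
$$

## 6. Fluctuations of the magnetization

### 6.1 Typical fluctuations and entanglement

Let $M=\sum_j\sigma^z_j$. Then $\langle\mathrm e^{hM}\rangle/\cosh^nh$ is a sum over families of disjoint sets of sites. A set $B$ has weight $\tanh^{|B|}h$ times its connected correlator.

The formal logarithm of this sum contains only families that are connected through overlaps. By Eq. (27), such a family covering $l$ sites has weight $O(n^{1-l})$. At a given order in $h$ there are $O(n^l)$ of them. So every cumulant of $M$ is $O(n)$.

The mean is $O(1)$ by Eq. (29), and Eq. (30) gives

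$$
\operatorname{Var}M=n\int_0^1\sin^2\pi x\,\mathrm dx+n\pi^2\!\!\iint_{x_1<x_2}\!\!K_{12}S_1S_2\,\mathrm dx_1\mathrm dx_2+O(1)=\frac n4+O(1). \tag{32}
$$

Thus $M/\sqrt n$ converges in law to a centred Gaussian of variance $\frac14$.

This variance is too small for a separable state, by an argument of spin-squeezing type (cf. [18]). A pure product state with Bloch vectors $\vec r_j$ has $\operatorname{Var}M=\sum_j|\vec r_{j}^{\,\perp}|^2\ge\sum_j\vec r_{j}^{\,\perp}\cdot\vec r_{j+1}^{\,\perp}$. The variance is concave in the state, so every mixture of product states obeys

$$
\operatorname{Var}M\ge\sum_{j=1}^{n-1}\langle\sigma^x_j\sigma^x_{j+1}+\sigma^y_j\sigma^y_{j+1}\rangle. \tag{33}
$$

In the NESS the right side is $n/2+O(1)$. Hence the NESS is entangled for all large $n$.

### 6.2 Large deviations of the profile

Measuring all $\sigma_j^z$ gives the outcome $\sigma\in\{\pm1\}^n$ with probability $\mathcal Z_n^{-1}\sum_{\tilde\sigma}|\Omega_{\sigma\tilde\sigma}|^2$. To a pair $(\sigma,\tilde\sigma)$ associate the path $k_j=\frac12\sum_{i\le j}(\sigma_i-\tilde\sigma_i)$.

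By Eqs. (2) and (3), $|\Omega_{\sigma\tilde\sigma}|^2$ vanishes unless the path is nonnegative and ends at $0$. Otherwise it is a product over the steps. Move the factor $(k+1)^2$ from each upward step to the matching downward one. A step starting at height $k$ then has weight

$$
k^2+\nu^2\ \ (\text{up}),\qquad k^2+\nu^2/4\ \ (\text{flat}),\qquad k^2\ \ (\text{down}).
$$

We regard $\mathsf m(x)=\sigma_{\lceil nx\rceil}$ and $\tilde{\mathsf m}(x)=\tilde\sigma_{\lceil nx\rceil}$ as functions on $[0,1]$ bounded by $1$. The set of such functions is compact in the weak topology. Let $\mathsf s(\mathsf m)$ be the entropy of a sign with mean $\mathsf m$, and define

$$
\mathcal S[\mathsf m,\tilde{\mathsf m}]=\int_0^1\big[\mathsf s(\mathsf m)+\mathsf s(\tilde{\mathsf m})+2\log y\big]\mathrm dx,\qquad y(x)=\tfrac12\int_0^x(\mathsf m-\tilde{\mathsf m}). \tag{34}
$$

We set $\mathcal S=-\infty$ unless $y\ge0$ and $y(1)=0$. This functional is concave and upper semicontinuous. We claim that the weights $n^{-2n}|\Omega_{\sigma\tilde\sigma}|^2$ satisfy the large deviation bounds with exponent $n\mathcal S$.

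For the upper bound, each step weight is at most $n^2(y+\delta)^2$ when $n$ is large. Mogulskii's theorem and Varadhan's lemma [19] give the bound with $\log(y+\delta)$ in place of $\log y$. Compactness lets us send $\delta\to0$.

For the lower bound, mix the given pair with a small amount of $(\mathsf m_0,-\mathsf m_0)$, where $\mathsf m_0=\frac12\operatorname{sgn}(\frac12-x)$. By concavity we may then assume $c\le y(x)/\min(x,1-x)\le1-c$ for some $c>0$. On $[\delta,1-\delta]$ the path stays away from zero, so Mogulskii's lower bound applies with weights close to $n^2y^2$.

On each end interval we complete the path in a single way: it moves between $0$ and the required height at unit speed, and is otherwise flat at that height. This costs a factor $\mathrm e^{-O(n\delta|\log\delta|)}$. Sending $\delta\to0$ proves the claim.

It remains to maximize $\mathcal S+\int h\,\mathsf m$ for a step function $h$. Let $\theta$ be any increasing bi-Lipschitz map of $[0,1]$ onto $[0,\pi]$. Put $\phi=\log\tan(\theta/2)$, so that $\phi'=\theta'\cosh\phi$ and

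$$
R(h,\theta):=\cosh h+\sinh h\cos\theta=\frac{\cosh(h-\phi)}{\cosh\phi}.
$$

We add the three elementary inequalities

$$
\begin{aligned}
\mathsf s(\mathsf m)+h\,\mathsf m&\le\log\big(2\cosh(h-\phi)\big)+\phi\,\mathsf m,\\
\mathsf s(\tilde{\mathsf m})&\le\log(2\cosh\phi)-\phi\,\tilde{\mathsf m},\\
2\log y&\le2\phi'y-2-2\log\phi' .
\end{aligned}
$$

The terms linear in $\mathsf m$, $\tilde{\mathsf m}$ and $y$ combine into $2(\phi y)'$. This integrates to zero, since $\phi$ diverges only logarithmically at the ends. Therefore

$$
\mathcal S+\int_0^1h\,\mathsf m\,\mathrm dx\le2\log\frac2{\pi\mathrm e}+\int_0^1\Big[\log R(h,\theta)-2\log\frac{\theta'}\pi\Big]\mathrm dx. \tag{35}
$$

We now show that equality is attained. Let $h=h_i$ on consecutive intervals of lengths $\Delta_i$, and put $\Lambda_i=\int_{\vartheta_{i-1}}^{\vartheta_i}R(h_i,\theta)^{-1/2}\mathrm d\theta$. Maximize $\sum_i\Delta_i\log\Lambda_i$ over subdivisions $\vartheta_i$ of $[0,\pi]$. The maximum is attained in the interior.

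On the $i$-th interval let $\theta$ run from $\vartheta_{i-1}$ to $\vartheta_i$ with $\theta'=(\Lambda_i/\Delta_i)\sqrt R$. Stationarity in the $\vartheta_i$ says exactly that $\theta'$ is continuous. So $y=1/\phi'$ is continuous and vanishes at both ends.

On each interval $\phi'$ is proportional to $\sqrt{\cosh(h-\phi)\cosh\phi}$, which gives $2y'=\tanh(h-\phi)-\tanh\phi$. The choice $\mathsf m=\tanh(h-\phi)$, $\tilde{\mathsf m}=\tanh\phi$ is thus consistent with this $y$, and it saturates all three inequalities.

By Varadhan's lemma, after subtracting the value at $h=0$,

$$
\lim_{n\to\infty}\frac1n\log\big\langle\mathrm e^{\sum_jh(j/n)\sigma_j^z}\big\rangle=\inf_\theta\int_0^1\Big[\log(\cosh h+\sinh h\cos\theta)-2\log\frac{\theta'}\pi\Big]\mathrm dx. \tag{36}
$$

Both sides are Lipschitz in $h$ in the uniform norm, so Eq. (36) extends to continuous $h$.

By contraction, the measured profile $\mathsf m$ obeys a large deviation principle at speed $n$. Its rate functional is convex and lower semicontinuous, and is therefore the Legendre transform of Eq. (36). Exchanging the suprema over $h$ and $\theta$, we find

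$$
\boxed{\ \mathcal I[\mathsf m]=\sup_\theta\int_0^1\Big[\frac{1+\mathsf m}2\log\frac{1+\mathsf m}{1+\cos\theta}+\frac{1-\mathsf m}2\log\frac{1-\mathsf m}{1-\cos\theta}+2\log\frac{\theta'}\pi\Big]\mathrm dx.\ } \tag{37}
$$

This is the counterpart of the Derrida–Lebowitz–Speer functional [2]. Their auxiliary density is replaced by a polar angle, and the gradient term is doubled. The result does not depend on $\varepsilon$.

For constant $h$, the right side of Eq. (36) is $2\log(\pi/\Lambda)$, with $\Lambda=\int_0^\pi(\mathrm e^h\cos^2\frac\theta2+\mathrm e^{-h}\sin^2\frac\theta2)^{-1/2}\mathrm d\theta$. Gauss's formula expresses this through the arithmetic–geometric mean:

$$
\lim_{n\to\infty}\frac1n\log\langle\mathrm e^{hM}\rangle=2\log\operatorname{AGM}\big(\mathrm e^{h/2},\mathrm e^{-h/2}\big)=\frac{h^2}8-\frac{5h^4}{1536}+\dots \tag{38}
$$

The quadratic term agrees with Eq. (32), which was derived independently.

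## 7. Entropy of the NESS

We now use the uniform error bounds of Sec. 5 to estimate $S(\rho_\infty)=-\operatorname{tr}\rho_\infty\log\rho_\infty$.

### 7.1 The lower bound

The NESS commutes with $M$, so $S(\rho_\infty)$ is at least the Shannon entropy of $M$. Given the path of Sec. 6.2, $M$ is a sum of $N_0$ independent fair signs, where $N_0$ is the number of flat steps.

The second and fourth cumulants of $M$ are therefore $\mathbb EN_0$ and $3\operatorname{Var}N_0-2\mathbb EN_0$. By Sec. 6.1 and Chebyshev's inequality, $N_0\ge n/8$ with probability $1-O(1/n)$. A sum of $N_0$ fair signs takes no value with probability above $N_0^{-1/2}$. Since conditioning lowers entropy, $S(\rho_\infty)\ge\frac12\log n-O(1)$.

### 7.2 The upper bound

By Eq. (29), the NESS resembles a spin helix with polar angles $\theta_j=\pi j/n$ and a random azimuth. We will measure the azimuth to precision $n^{-1/2}$ and show that only a bounded entropy remains.

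Let $X=\frac\pi{2n}\sum_j\sigma^x_j$ and $Y=\frac\pi{2n}\sum_j\sigma^y_j$. Measure them in turn, with Kraus operators proportional to $\mathrm e^{-n(b_1-X)^2/4}$ and $\mathrm e^{-n(b_2-Y)^2/4}$. Each outcome has an added variance $1/n$.

If its outcome is ignored, each measurement is a global rotation through a centred Gaussian angle of variance $O(1/n)$. It therefore does not decrease the entropy and leaves $\vec\sigma_i\cdot\vec\sigma_j$ unchanged. It changes any other one- or two-site operator by $O(1/n)$ in norm. Weighting by the outcome $b_1$ or $b_2$ inserts $\frac12\{X,\cdot\}$ or $\frac12\{Y,\cdot\}$.

Let $\vec r_j$ be the Bloch vector of site $j$ given $b=(b_1,b_2)$. Put $\vec v_j=(b_1\sin\theta_j,\,b_2\sin\theta_j,\,\cos\theta_j)$. By Eq. (29) and the remarks above, both $\mathbb E|\vec v_j|^2$ and $\mathbb E\,\vec v_j\cdot\vec r_j$ equal $1+O(1/n)$. Hence

$$
\mathbb E\big[\,|\vec r_j-\vec v_j|^2+(1-|\vec r_j|^2)\big]=O(1/n).
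$$

At the middle site this gives $\mathbb E(|b|-1)^2=O(1/n)$.

Round the direction of $b$ to the nearest of $\lceil\sqrt n\rceil$ equally spaced angles $\varphi$. Let $\vec u_j$ be the unit vector with angles $(\theta_j,\varphi)$. Then $\mathbb E|\vec u_j-\vec v_j|^2=O(1/n)$, and so $\mathbb E(1-\vec u_j\cdot\vec r_j)=O(1/n)$.

For each $\varphi$, rotate site $j$ to the frame with third axis $\vec u_j$ and first axis $\partial\vec u_j/\partial\theta_j$. Let $\bar\rho$ be the average of the rotated conditional states. The standard bounds on the entropy of a mixture give

$$
S(\rho_\infty)\le\log\lceil\sqrt n\rceil+S(\bar\rho).
$$

From now on averages refer to $\bar\rho$. Write $\hat\sigma_j^{1,2,3}$ for the Pauli matrices in the rotated frame, and $N_j=\frac12(1-\hat\sigma^3_j)$. We have shown that $\langle N_j\rangle=O(1/n)$. The same bound holds for $N_j$ times any bounded operator at another site.

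We also have $\sin\theta_j\,\hat\sigma^1_j=(\cos\theta_j-\sigma_j^z)-2N_j\cos\theta_j$. With Eq. (29), this gives for $i\ne j$

$$
\sin\theta_j\,\langle\hat\sigma^1_j\rangle=O(1/n),\qquad \sin\theta_i\sin\theta_j\,\langle\hat\sigma^1_i\hat\sigma^1_j\rangle=O(1/n).
$$

With $\delta=\theta_j-\theta_i$, the change of frame gives the identity

$$
1-\hat\sigma_i\cdot\hat\sigma_j=(\cos\delta-\vec\sigma_i\cdot\vec\sigma_j)+(1-\cos\delta)(1-\hat\sigma^3_i\hat\sigma^3_j-\hat\sigma^1_i\hat\sigma^1_j)+\sin\delta\,(\hat\sigma^1_i\hat\sigma^3_j-\hat\sigma^3_i\hat\sigma^1_j).
$$

Eq. (31) bounds the first term, and the preceding estimates bound the other two. For every $k\ge0$ we get

$$
\langle1-\hat\sigma_i\cdot\hat\sigma_j\rangle=O(2^{-k/2}/n)\qquad\text{if }\ 0<\delta\le\pi2^{-k}\ \text{ and }\ \sin\theta_i,\sin\theta_j\ge2^{-k/2}.
$$

Now halve the chain repeatedly, down to single sites. For an interval $I$ of the resulting binary tree, let $J_I$ be its total spin in the rotated frame, and put $Q_I=|I|/2-J_I$. Then

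$$
Q_I\le\sum_{j\in I}N_j,\qquad Q_I\le\frac1{|I|}\sum_{i<j\in I}(1-\hat\sigma_i\cdot\hat\sigma_j).
$$

The first bound says that $J_I$ is at least its third component. The second follows by expanding $J_I(J_I+1)$.

At depth $k$, use the first bound for the intervals that contain a site with $\sin\theta_j<2^{-k/2}$. These cover $O(2^{-k/2}n)$ sites. Use the second bound for the other intervals. The sum of $\langle Q_I\rangle$ at depth $k$ is then $O(2^{-k/2})$.

Coupling the spins along the tree gives an orthonormal basis. Its labels are $\sum_jN_j$ and, for each interval $I$ with halves $I'$ and $I''$, the integer $J_{I'}+J_{I''}-J_I\in[0,Q_I]$. The entropy $S(\bar\rho)$ is at most the sum of the Shannon entropies of these labels.

A nonnegative integer with mean $u$ has entropy at most $(1+u)\log(1+u)-u\log u$, which is increasing and concave in $u$. So the label $\sum_jN_j$ contributes $O(1)$, and the at most $2^k$ labels at depth $k$ contribute $O((k+1)2^{-k/2})$. Summing over $k$ gives $S(\bar\rho)=O(1)$. Together with Sec. 7.1, this yields

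$$
\boxed{\ S(\rho_\infty)=\tfrac12\log n+O(1).\ } \tag{39}
$$

The error is uniform in $\varepsilon\ge\varepsilon_0$, so Eq. (39) also holds in the limit $\varepsilon\to\infty$ studied in [10]. The power law fitted there cannot persist at large $n$.

## Conclusions

We represented the auxiliary space operators of the driven Heisenberg chain as difference operators in one variable. This gave every correlator as a single integral, and the connected correlators of all orders as sums over hypertrees, with controlled errors. A sum over paths gave the large deviation functional of the magnetization. The steady state is a spin-squeezed helix with a random azimuth, and that one angle accounts for all of its entropy up to a constant.

Our results concern the isotropic chain with maximal driving and equal couplings at the two ends. We have not computed the constant in Eq. (39), the fluctuations of the current, or the leading coefficient when the numbers of $\sigma^x$ and $\sigma^y$ are both odd. Eq. (14) is an exact starting point for the last two, and for the weak coupling regime $\varepsilon\sim1/n$.
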